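\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}}
\def\E{\mathbb{E}}
\def\nb{\bar n}

\begin{document}

\title{On the certification of coherence with a hot movable mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parity test of decoherence is known to give no false signal for a thermal mirror, provided the photon energy is resolved. Here, we prove the converse for a two-reflection version which needs no energy measurement: every quantum process that disturbs the mirror produces a signal. For a hot mirror, the signal is at least the entanglement infidelity times the ratio of recoil energy to thermal energy, up to a small explicit correction. No experiment with the same recoil has a better coefficient.
\end{abstract}

\maketitle

``If nothing has happened, the detector stays dark'' and ``if the detector stays dark, nothing has happened'' are very different promises. A search for an unknown mechanism of decoherence needs the second, and for a hot system this is the difficult one. Take for example two positions $|R\rangle$ and $|L\rangle$ at infinite temperature, and let a process localize the system completely:
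\[
\rho=\frac12\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
A_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
A_2=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
The final state $\sum_jA_j\rho A_j^\dagger$ equals the initial one, although no superposition of the two positions would have survived.

The quantity which does register the damage is the entanglement fidelity \cite{schumacher}. For a process $\Phi(\rho)=\sum_jA_j\rho A_j^\dagger$ with $\sum_jA_j^\dagger A_j=1$, it is
\be
F(\rho)=\sum_j|\Tr(\rho A_j)|^2 ,
\label{F}
\ee
which is $1/2$ in our example. For a thermal oscillator at nonzero temperature, $F=1$ only if $\Phi$ is the identity. By convexity, $1-F$ is at least the probability that the oscillator leaves its energy level, and hence at least the probability that its parity changes. Furthermore,
\be
1-F(\rho)=\sum_j\min_{c_j}\Tr[\rho(A_j-c_j)^\dagger(A_j-c_j)] ,
\ee
so that $1-F(\sigma)\le C[1-F(\rho)]$ for any state $\sigma\le C\rho$. A thermal fidelity close to one thus vouches for the superpositions as well.

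Folman et al.\ proposed to observe decoherence through the parity of a photon reflected from both sides of a movable mirror \cite{folman1}. They then showed that for a thermal mirror the anti-symmetric detector stays dark, if one keeps only photons whose energy has changed by an even number of quanta \cite{folman2}. This is a promise of the first kind. In their scattering model the anti-symmetric photon comes with the sine of the mirror position, which has no matrix element between levels of equal parity. The selected count therefore vanishes whatever state the photon finds the mirror in, localized or not.

Later schemes entangle a probe with the oscillator and let the interference revive \cite{bose,marshall}. The revival survives a thermal initial state, and its reduction has been calculated for particular models of collapse and friction \cite{models}. It has been observed with two kicks on a hot ion \cite{johnson}. Very recently, such echoes have been used to sense displacements of a mode with over a thousand thermal quanta \cite{prabhu}, and the displacement sensitivity of hot probe states has been classified \cite{groch}. Optimal probes are also known for estimating the rate of a given noise \cite{gardner}. In all these works the form of the disturbance is specified in advance. Tests which certify an unspecified bosonic process do exist, but they start from pure coherent or squeezed states \cite{cert}.

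In this letter we show that neither a model nor a pure state is needed. The two-kick echo itself is known \cite{johnson}. What is new, to our knowledge, is a lower bound on its signal for {\em every} process, Eq.~(\ref{main}), a two-sided version with which $F$ can be measured, Eq.~(\ref{two}), and a limit on all experiments with the same recoil, Eq.~(\ref{limit}), which shows that the coefficients in these bounds are optimal.

Let us first describe the set up. The optics are those of \cite{folman2}. A beam splitter prepares the symmetric photon $(|L\rangle+|R\rangle)/\sqrt2$, whose two parts meet the two faces of a mirror of mass $m$ and frequency $\omega$. On the way out, symmetric photons go to detector D1 and anti-symmetric ones to D2. The mirror starts in the thermal state $\rho_{\nb}$ with mean occupation $\nb>0$.

A short reflection gives the mirror a momentum $\pm\hbar q$, according to the side. In the interaction picture, a reflection at time $t$ is the displacement $D(\pm\alpha)$, where
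\be
D(\alpha)=e^{\alpha a^\dagger-\alpha^*a},\qquad \alpha=i\eta e^{i\omega t}.
\ee
Here $\eta=q\sqrt{\hbar/2m\omega}$ is the Lamb-Dicke parameter, and $E_r=\eta^2\hbar\omega$ is the recoil energy. Instead of measuring the energy of the photon, we store it. After an odd number of half periods each part is reflected again from the same face, which applies $D(\mp\alpha)$. We then measure the parity of the photon.

We take the optics to be ideal. Between the reflections the mirror undergoes, in the interaction picture, an arbitrary completely positive and trace preserving map $\Phi$, which is the same in every run and does not act on the photon. It need not be weak, Markovian, Gaussian or translation invariant.

The phase of $\alpha$ is chosen uniformly at random. This is done by timing the first reflection within the period which precedes the interval under test, and the second accordingly, and we assume free evolution in these margins. If $\Phi$ commutes with the free evolution, all phases give the same signal and neither randomization nor margins are needed. This is the case for the usual localization equation $\dot\rho(x,x')=\dots-\Gamma(x-x')\rho(x,x')$, with $\Gamma$ even, acting for a whole number of half periods. Indeed, it multiplies the characteristic function of the mirror by factors $\exp[-\int\Gamma(d\sin(\omega t+\theta))dt]$, which do not depend on $\theta$.

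Writing $A(\alpha)=D(\alpha)^\dagger AD(\alpha)$, the part $|L\rangle$ of the photon ends up accompanied by $A_j(\alpha)$, and the part $|R\rangle$ by $A_j(-\alpha)$. The probability of a click at D2 is then
\be
\begin{split}
p&=\frac14\sum_j\E\,\Tr(\rho_{\nb}B_j^\dagger B_j),\\
B_j&=A_j(\alpha)-A_j(-\alpha),
\end{split}
\label{p}
\ee
where $\E$ denotes the average over $\alpha$. If $\Phi$ is the identity, then $p=0$ and the mirror is returned to its initial state, whatever that state was. The first promise is thus kept with no energy selection.

Our main result is the second promise. {\em For every process $\Phi$, and whenever $\eta^2<\nb/6$,}
\be
p\;\ge\;\frac{\eta^2}{\nb+1}\left(1-\frac{6\eta^2}{\nb}\right)\left[1-F(\rho_{\nb})\right].
\label{main}
\ee
For $k_BT$ much larger than $\hbar\omega$ and $E_r$, the coefficient is simply $E_r/k_BT$.

To prove this, we proceed in two steps. We first bound $p$ by the variance of a function on phase space, and then bound this variance by $1-F$.

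The thermal state is a mixture of coherent states $D(z)|0\rangle$, where $z$ is a centered complex Gaussian variable with $\E|z|^2=\nb$. (All our complex Gaussians are isotropic.) Define the vectors $f_j(z)=A_j(z)|0\rangle$. The phases in a product of displacements cancel under conjugation, so Eq.~(\ref{p}) becomes
\be
p=\frac14\sum_j\E\,\|f_j(z+\alpha)-f_j(z-\alpha)\|^2 ,
\ee
with the average now over both $z$ and $\alpha$. In units of the standard deviation of each component of $z$, the step $\alpha$ has length $h=\eta\sqrt{2/\nb}$. We show in Appendix B that a function which changes little over such steps must be nearly constant. Applying Eq.~(\ref{gap}) to each component of each $f_j$ gives
\be
p\ge\frac{h^2}{2}(1-3h^2)\,V,\qquad
V=1-\sum_j\|\E f_j\|^2 ,
\label{step1}
\ee
where we have used $\sum_j\|f_j(z)\|^2=1$.

For the second step we need the following identity, which is derived in Appendix A. Let $\alpha$ be a centered complex Gaussian variable with $\E|\alpha|^2=N>0$. Let $\alpha'$ be either an independent copy of it ($c=0$) or equal to $-\alpha$ ($c=-1$). Then, for any $n\ge0$ and $\nu=n+N$,
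\be
\sum_j\E\,\Tr[\rho_nA_j(\alpha)^\dagger A_j(\alpha')]=\sum_{k,l\ge0}w_{kl}\,\mu_1^k\mu_2^l ,
\label{ident}
\ee
where
\be
\mu_1=\frac{n+1+cN}{\nu+1},\qquad \mu_2=\frac{n+cN}{\nu}.
\ee
The $w_{kl}$ form a probability distribution which depends only on $\Phi$ and $\nu$, and $w_{00}=F(\rho_\nu)$.

We take $n=0$, $N=\nb$ and $c=0$. The left side of Eq.~(\ref{ident}) is then $\sum_j\|\E f_j\|^2$, while $\mu_1=1/(\nb+1)$ and $\mu_2=0$. Every term on the right other than $w_{00}$ carries a factor of at most $\mu_1$. Hence
\be
V\ge\frac{\nb}{\nb+1}\left[1-F(\rho_{\nb})\right].
\ee
Inserting this and $h^2=2\eta^2/\nb$ into Eq.~(\ref{step1}) gives Eq.~(\ref{main}).

We should note that the factor $1/T$ does not mean that heating the mirror weakens the signal of a given noise. Consider ordinary diffusion, i.e.\ a Gaussian random displacement which adds $\kappa$ quanta on average. Eqs.~(\ref{F}) and (\ref{p}) give
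\be
p=\frac{1-e^{-4\kappa\eta^2}}{2},\qquad F=\frac{1}{1+(2\nb+1)\kappa}.
\ee
The signal is independent of temperature, and it is $1-F$ which grows. For small $\kappa$ their ratio is $\eta^2/(\nb+\frac12)$. Eq.~(\ref{main}) therefore says that weak diffusion is, for a hot mirror, essentially the least visible of all processes with a given infidelity.

Let us now allow the size of the kick to vary from run to run. It may be reduced by oblique incidence, or enlarged by repeated reflections within a small fraction of a period. We draw $\alpha$ from a complex Gaussian with $\E|\alpha|^2=N$, so that during the wait the mirror is on average in the thermal state $\rho_\nu$, with $\nu=\nb+N$. Expanding Eq.~(\ref{p}), and using Eq.~(\ref{ident}) with $n=\nb$ and $c=-1$, we find for the mean parity of the outgoing photon
\be
1-2p=\sum_{k,l}w_{kl}\left(1-\frac{2N}{\nu+1}\right)^{k}\left(1-\frac{2N}{\nu}\right)^{l}.
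\ee
If $N\le\nb$, both brackets lie in $[0,1)$ and the first is the larger. Consequently, {\em for every process $\Phi$ and every $N\le\nb$,}
\be
\frac{N}{\nu+1}\left[1-F(\rho_\nu)\right]\le p\le\frac12\left[1-F(\rho_\nu)\right].
\label{two}
\ee
At $N=\nb$ the two sides differ by a relative amount $1/(2\nb+1)$. The visibility $1-2p$ is then a direct measurement of the entanglement fidelity of an unknown process, and it is more accurate the hotter the mirror.

One may ask whether a cleverer experiment would do better. Let us allow any apparatus, which starts uncorrelated with the mirror and may interact with it in any way before the wait and at finitely many instants during it. Including all records and random choices in the apparatus, its action up to the $i$-th interaction, in the absence of any disturbance, is an isometry $W_i$ from the mirror to mirror plus apparatus. We say that the recoil is at most $N$ if
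\be
\Tr\left[\rho_{\nb}(bW_i-W_ib)^\dagger(bW_i-W_ib)\right]\le N
\label{recoil}
\ee
for $b=a,a^\dagger$ and all $i$. Namely, $N$ bounds the mean square change imposed on the amplitude of the mirror. Our two experiments have recoil $\eta^2$ and $N$ respectively.

Fix such a run and repeat it independently $M$ times. At the end we permit any joint measurement on all the mirrors and apparatus, with no restriction on its recoil. Suppose that the probability of a false alarm is at most $\delta_0$. Suppose also that, for some fixed $n\ge0$, every process with $1-F(\rho_n)\ge\epsilon$ is missed with probability at most $\delta$, where $\sqrt{\delta_0}+\sqrt\delta<1$. We show in Appendix C that {\em as $\epsilon\to0$,}
\be
M\ge[1-o(1)]\,\frac{n+1}{N\epsilon}\,\ln\frac{1}{(\sqrt{\delta_0}+\sqrt\delta)^2}.
\label{limit}
\ee

On the other hand, a test with no false alarms and with $p\ge s(1-F)$ succeeds after $\lceil\ln(1/\delta)/s\epsilon\rceil$ runs, by raising the alarm at the first click. Comparing with Eq.~(\ref{limit}) at $\delta_0=0$, no such test can have $s>N/(n+1)$. The lower coefficient in Eq.~(\ref{two}) is therefore exactly optimal, and that in Eq.~(\ref{main}) is optimal up to the factor $1-6\eta^2/\nb$. The same holds for the number of runs at small $\epsilon$.

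Let us end with some numbers. For the foil of $10^9$ nucleons considered in \cite{folman2}, and a wavelength of $0.1$~nm at normal incidence, $E_r/k_B\approx3.8\,\mu$K. At $T=4$~K and $\nb\gg1$, the coefficient in Eq.~(\ref{main}) is about $10^{-6}$, and it lies within six parts in a million of the optimum. About $3\times10^8$ dark runs would exclude, at $95\%$ confidence, every process with $1-F\ge10^{-2}$.

We do not claim that this experiment is easy. The energy resolution has been traded for storage of the photon during at least half a period, and for accurate timing. Moreover, a test which sees every process also sees anharmonicity and ordinary contact with the environment, so a click does not by itself identify its cause. As only the conditional displacement was used, the bounds apply equally when a spin or a superconducting qubit takes the place of the photon, as in \cite{johnson,prabhu}.

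To conclude, we have shown that a dark anti-symmetric detector bounds all processes acting on a thermal mirror at once, with no energy measurement and no model of decoherence. For a hot mirror the sensitivity is the ratio of recoil energy to thermal energy, and no experiment with the same recoil can guarantee more.

\appendix

\section{Gaussian averages in a thermal state}

We use the thermofield representation \cite{tfd}. The reduction of a Gaussian problem to its one-quantum sector is also the idea behind the maximal correlation of Gaussian states \cite{beigi} and the spectral gap of Gaussian semigroups \cite{fagnola}.

Introduce a fictitious second oscillator $\tilde a$, and purify $\rho_\nu$ as
\be
|\Psi_\nu\rangle=\sum_{r\ge0}\sqrt{\frac{\nu^r}{(\nu+1)^{r+1}}}\;|r\rangle|\tilde r\rangle .
\ee
This is the vacuum of the two independent modes
\be
\begin{split}
b_1&=\sqrt{\nu+1}\,a-\sqrt\nu\,\tilde a^\dagger,\\
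b_2&=\sqrt{\nu+1}\,\tilde a-\sqrt\nu\,a^\dagger ,
\end{split}
\ee
whose number states we denote by $|k,l\rangle$. We define
\be
w_{kl}=\sum_j|\langle k,l|A_j|\Psi_\nu\rangle|^2 .
\ee
These sum to one, and $w_{00}=F(\rho_\nu)$. Eq.~(\ref{ident}) will follow, by summing over $A=B=A_j$, if we show for all bounded $A$ and $B$ that
\be
\E\,\Tr[\rho_nA(\alpha)^\dagger B(\alpha')]
=\langle\Psi_\nu|A^\dagger\mu_1^{b_1^\dagger b_1}\mu_2^{b_2^\dagger b_2}B|\Psi_\nu\rangle .
\label{form}
\ee

Take first $A=D(\beta)$ and $B=D(\gamma)$. Then $A(\alpha)=e^{\beta\alpha^*-\beta^*\alpha}A$, and similarly for $B$. The average of the two phases is
\be
\exp\left[-N(|\beta|^2+|\gamma|^2)+cN(\beta^*\gamma+\beta\gamma^*)\right],
\ee
while $\Tr[\rho_nD(\beta)^\dagger D(\gamma)]$ equals
\be
\exp\left[-(n+\tfrac12)(|\beta|^2+|\gamma|^2)+(n+1)\beta^*\gamma+n\beta\gamma^*\right].
\ee
Their product is
\be
e^{-(\nu+\frac12)(|\beta|^2+|\gamma|^2)+\mu_1(\nu+1)\beta^*\gamma+\mu_2\nu\beta\gamma^*}.
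\label{kernel}
\ee
As $a=\sqrt{\nu+1}\,b_1+\sqrt\nu\,b_2^\dagger$, the vector $D(\beta)|\Psi_\nu\rangle$ is the coherent state of $b_1,b_2$ with amplitudes $\sqrt{\nu+1}\,\beta$ and $-\sqrt\nu\,\beta^*$. For coherent states of a single mode $b$, one has $\langle u|\mu^{b^\dagger b}|v\rangle=e^{-|u|^2/2-|v|^2/2+\mu u^*v}$. The right side of Eq.~(\ref{form}) is therefore also given by (\ref{kernel}).

It remains to pass to general $A$ and $B$. Both sides of Eq.~(\ref{form}) are bounded in modulus by $\|A\Psi_\nu\|\,\|B\Psi_\nu\|$. On the right this holds because $|\mu_{1,2}|\le1$. On the left it follows from the Cauchy-Schwarz inequality and $\E\,D(\alpha)\rho_nD(\alpha)^\dagger=\rho_\nu$. Finally, the vectors $D(\beta)|\Psi_\nu\rangle$ span a dense subspace, since an entire function of two variables which vanishes at all points $(\beta,\beta^*)$ is zero. Eq.~(\ref{form}) thus extends by continuity.

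\section{Steps of fixed length}

Let $\varphi(y)=e^{-|y|^2/2}/2\pi$ on the plane, let $v$ be a uniformly distributed unit vector, and let $0<h^2<1/3$. We show that for every bounded measurable complex function $f$,
\be
\begin{split}
Q(f)&\equiv\E_v\!\int|f(y+hv)-f(y-hv)|^2\varphi(y)\,d^2y\\
&\ge2h^2(1-3h^2)\,{\rm Var}_\varphi f .
\end{split}
\label{gap}
\ee
For the related random walk with steps in a ball, the spectrum at small $h$ was found in \cite{walk}. We need steps on a circle and an explicit constant.

Put $g=f\sqrt\varphi$ and $k=-i\nabla$. Expanding the square, and using
\[
\begin{split}
\varphi(y-hv)&=\varphi(y)\,e^{hy\cdot v-h^2/2},\\
\varphi(y)&=e^{h^2/2}\sqrt{\varphi(y+hv)\varphi(y-hv)},
\end{split}
\]
we find $Q(f)=2\langle g|H|g\rangle$, with the Bessel functions $I_0$ and $J_0$ entering as
\be
H=e^{-h^2/2}I_0(h|y|)-e^{h^2/2}J_0(2h|k|).
\ee

We compare $H$ with a solvable Hamiltonian. First, $I_0(x)\ge1+x^2/4$. Second,
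\be
J_0(x)\le\tfrac12+\tfrac12e^{-x^2/2}.
\ee
Indeed, the positive zeros $j_r$ of $J_0$ obey $\sum j_r^{-2}=1/4$, so up to the first zero $J_0(x)=\prod(1-x^2/j_r^2)\le e^{-x^2/4}\le\frac12+\frac12e^{-x^2/2}$. Beyond it, $|J_0|<0.41$ \cite{watson}. With $\xi=2hk$, and since $\cosh x\le e^{x^2/2}$, we also have
\[
e^{-|\xi|^2/2}\le\frac{e^{-\xi_1^2}+e^{-\xi_2^2}}{2}\le\frac{{\rm sech}^2\xi_1+{\rm sech}^2\xi_2}{2}.
\]
Writing $u=h^2$ and $|y|^2=-4u\nabla_\xi^2$, these bounds give $H\ge H_0$ as quadratic forms, where
\be
\begin{split}
H_0={}&e^{-u/2}-\tfrac12e^{u/2}\\
&+u^2e^{-u/2}\sum_{i=1}^2\left[-\partial_{\xi_i}^2-\ell(\ell+1)\,{\rm sech}^2\xi_i\right]
\end{split}
\ee
and $\ell>0$ is defined by $\ell(\ell+1)=e^u/4u^2$. As $u<1/3$, we have $\ell>1$.

Each bracket is a P\"oschl-Teller Hamiltonian. Its spectrum consists of the simple levels $-(\ell-r)^2$, for integers $0\le r<\ell$, and the continuum $[0,\infty)$ \cite{landau}. On vectors orthogonal to its ground state, the sum of the two brackets is therefore at least
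\[
-\ell^2-(\ell-1)^2=-2\ell(\ell+1)+4\ell-1 .
\]
Since $\ell+\frac12\ge e^{u/2}/2u$, on these vectors $H_0$ is at least
\be
\begin{split}
&-2\sinh(u/2)+u^2e^{-u/2}(4\ell-1)\\
&\quad\ge2u-2\sinh(u/2)-3u^2e^{-u/2}\ge u-3u^2 .
\end{split}
\ee
In the last step we used $2\sinh(u/2)\le u+u^3$ and $e^{-u/2}\le1-u/3$.

Now let $f$ have zero mean. Choose numbers $c_0,c_1$, not both zero, such that $(c_0+c_1f)\sqrt\varphi$ is orthogonal to the ground state of $H_0$. Adding a constant does not change $Q$, so
\be
|c_1|^2Q(f)\ge2(u-3u^2)\left(|c_0|^2+|c_1|^2\,{\rm Var}_\varphi f\right).
\ee
This forces $c_1\ne0$, and Eq.~(\ref{gap}) follows.

\section{Limit set by the recoil}

It is enough to exhibit one family of processes which is hard to detect. We take steady quantum limited amplification, with total gain $e^g$ and $g\to0$.

Let the interactions $V_1,\dots,V_K$ divide the wait into fractions $t_1,\dots,t_K$, with $V_i$ preceding the $i$-th part, so that $W_i=V_i\cdots V_1$. In the $i$-th part the amplification is produced by
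\be
U_i=e^{r_i(a^\dagger d_i^\dagger-ad_i)},\qquad\cosh^2r_i=e^{gt_i},
\ee
where $d_i$ is a fresh environment mode in its vacuum. Note that $r_i/\sqrt g\to\sqrt{t_i}$.

Without the apparatus, the Kraus operator which leaves all the $d_i$ empty is $e^{-g(a^\dagger a+1)/2}$. All the others raise the level and do not contribute to Eq.~(\ref{F}). Hence $F(\rho_n)=[(n+1)e^{g/2}-n]^{-2}$, and we choose $g$ such that
\be
\epsilon=1-F(\rho_n)=(n+1)g+O(g^2).
\label{eps}
\ee

Let $|\Psi\rangle$ purify $\rho_{\nb}$, and let $|0\rangle$ be the vacuum of the environment. We compare the true final state with one in which the amplification comes first:
\be
\begin{split}
|X\rangle&=U_KV_K\cdots U_1V_1|\Psi\rangle|0\rangle,\\
|Y\rangle&=W_KU_K\cdots U_1|\Psi\rangle|0\rangle .
\end{split}
\ee
They coincide at $g=0$. By Eq.~(\ref{recoil}), each $W_i|\Psi\rangle$ has finite mirror energy, so we may expand each $U_i$ to first order in $r_i$. Up to a vector of norm $o(\sqrt g)$, the difference $|X\rangle-|Y\rangle$ is
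\be
\sum_i\sqrt{gt_i}\;V_K\cdots V_{i+1}(a^\dagger W_i-W_ia^\dagger)|\Psi\rangle\,d_i^\dagger|0\rangle .
\ee
The terms are mutually orthogonal. Eq.~(\ref{recoil}) therefore gives $\|X-Y\|^2\le Ng\,[1+o(1)]$.

We now use standard properties of the root fidelity ${\cal F}(\sigma,\sigma')=\Tr|\sqrt\sigma\sqrt{\sigma'}|$ \cite{uhlmann}. It is multiplicative on product states and cannot decrease under a measurement. The Bures distance $\sqrt{2-2{\cal F}}$ is a metric, and is at most the distance between any two purifications.

Let $\sigma_g$ be the state of mirror and apparatus obtained from $|X\rangle$. The state obtained from $|Y\rangle$ is $W_K\rho_{n'}W_K^\dagger$, with $n'=(\nb+1)e^g-1$. Its root fidelity with $\sigma_0=W_K\rho_{\nb}W_K^\dagger$ is $1/\cosh(\zeta'-\zeta)$, where $\sinh^2\zeta=\nb$ and $\sinh^2\zeta'=n'$. Since $\nb>0$, the corresponding Bures distance is only $O(g)$. The triangle inequality then yields
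\be
{\cal F}(\sigma_0,\sigma_g)\ge1-\tfrac12Ng\,[1+o(1)].
\label{fid}
\ee

A decision between $\sigma_0^{\otimes M}$ and $\sigma_g^{\otimes M}$ with errors at most $\delta_0$ and $\delta$ produces two binary distributions whose root fidelity is at most $\sqrt{\delta_0}+\sqrt\delta$. Hence
\be
{\cal F}(\sigma_0,\sigma_g)^M\le\sqrt{\delta_0}+\sqrt\delta .
\ee
Taking logarithms, and using Eqs.~(\ref{eps}) and (\ref{fid}), we obtain Eq.~(\ref{limit}).

\end{document}
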